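\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\Spech}{\mathsf{Spec}^h}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\fgmod}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\stmod}{\mathsf{stmod}}
\DeclareMathOperator{\StMod}{\mathsf{StMod}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
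\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\hP}{\widehat{\mathcal{P}}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Q}{\langle Q\rangle}

\begin{document}

\title[Stable module categories relative to subgroups]{The prime spectra of stable module categories relative to subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, $k$ an algebraically closed field of characteristic $p$ and $\cH$ a family of $p$-subgroups. The $kG$-modules modulo the relatively $\cH$-projective ones form a tensor triangulated category. When the members of $\cH$ are cyclic, we compute its prime ideal spectrum from the cohomology of the groups $N_G(Q)/Q$, and we classify both the thick and the localising tensor ideals. For every other family the category is zero or its spectrum is not noetherian. For an elementary abelian group, relative to a proper subgroup of rank at least three, the spectrum contains the cohomological spectrum of every three-generator finite group, and so has infinite Krull dimension.
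\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. Two theorems describe the large scale structure of the category of $kG$-modules. Benson, Carlson and Rickard \cite{BCR} showed that the thick tensor ideals of the stable category $\stmod kG$ of finite dimensional modules correspond to the specialisation closed subsets of $\Proj H^*(G,k)$. Benson, Iyengar and Krause \cite{BIK11} showed that the localising tensor ideals of the stable category $\StMod kG$ of all modules correspond to arbitrary subsets.

Balmer \cite{Bal05} put the first result in a general setting. The \emph{spectrum} $\Spc\cK$ of a tensor triangulated category $\cK$ is its space of prime thick tensor ideals, and the \emph{support} of an object is the set of primes not containing it. Supports form a basis of closed sets, and they classify the radical thick tensor ideals. In these terms, $\Spc(\stmod kG)\cong\Proj H^*(G,k)$.

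A \emph{relative} stable category is obtained by admitting fewer exact sequences. One way to do this is to replace $k$ by a commutative ring and to admit the sequences that split over that ring \cite{BIK13}. Baland, Chirvasitu and Stevenson \cite{BCS} computed the resulting spectrum for the quotients $S/t^n$ of a discrete valuation ring, finding $n$ disjoint copies of the spectrum for the residue field. They also drew attention to how poorly relative stable categories are understood in general.

This paper concerns the other standard construction, which underlies Green's theory of vertices. Let $\cH$ be a \emph{family} of $p$-subgroups of $G$, that is, a non-empty collection closed under conjugation and passage to subgroups. Admit the exact sequences of $kG$-modules that split on restriction to each member of $\cH$. This is a Frobenius exact structure. Its projective objects are the \emph{$\cH$-projective} modules, the summands of sums of modules induced from members of $\cH$. We write
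\[
\stmod_\cH kG\subseteq\StMod_\cH kG
\]
for the stable categories of finite dimensional modules and of all modules \cite{CPW}. They are tensor triangulated, and they vanish precisely when $\cH$ contains a Sylow $p$-subgroup. For a subgroup $H$, we write $\stmod_HkG$ when $\cH$ consists of the $p$-subgroups of the conjugates of $H$.

Carlson \cite{Car} studied the thick subcategories of $\stmod_\cH kG$ and found examples in which its spectrum is not noetherian. Grime and J\o rgensen \cite{GJ} proved that $\StMod_HkG$ is compactly generated when $H$ has cyclic Sylow $p$-subgroups. For complexes of \emph{permutation} modules there is a complete theory, due to Balmer and Gallauer \cite{BG25}, whose spectrum we denote by $\fX(G)$. To our knowledge, neither of the two classical theorems has been extended, for general $G$, to any non-trivial family. We extend both of them to all families of cyclic groups, and show that these are the only families with a non-empty noetherian spectrum.

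To state the results, put $W_Q=N_G(Q)/Q$. If $\cH$ consists of cyclic groups and $Q\in\cH$, each $Q'\in\cH$ containing $Q$ with index $p$ gives a subgroup $Q'/Q$ of $W_Q$, and hence a closed point of $\Proj H^*(W_Q,k)$. Let
\[
\cV_Q\subseteq\Proj H^*(W_Q,k)
\]
be the complement of these finitely many points. For a $kG$-module $M$, with $t$ a generator of the radical of $kQ$, set
\begin{equation}\label{eq:MQ}
M_i=\frac{M^Q\cap t^{i-1}M}{M^Q\cap t^iM}\qquad\text{and}\qquad M[Q]=\bigoplus_{p\nmid i}M_i .
\end{equation}
These are $kW_Q$-modules, and $\dim M_i$ is the number of Jordan blocks of size $i$ in the restriction of $M$ to $Q$. We write $V_W(T)\subseteq\Proj H^*(W,k)$ for the support variety of a finite dimensional $kW$-module $T$.

\begin{theorem}\label{thm:main}
Let $\cH$ be a family of cyclic $p$-subgroups of $G$.
\begin{enumerate}
\item The spectrum of $\stmod_\cH kG$ is homeomorphic to an open subspace of $\fX(G)$. It is noetherian, and as a set
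\[
\Spc(\stmod_\cH kG)=\coprod_{Q}\cV_Q,
\]
where $Q$ runs over representatives of the conjugacy classes in $\cH$.
\item The support of a finite dimensional module $M$ meets $\cV_Q$ in $V_{W_Q}(M[Q])\cap\cV_Q$.
\item The thick tensor ideals of $\stmod_\cH kG$ correspond bijectively to the specialisation closed subsets of the spectrum. The localising tensor ideals of $\StMod_\cH kG$ correspond bijectively to all of its subsets. Every smashing tensor ideal is generated by finite dimensional modules.
\end{enumerate}
\end{theorem}

In particular, $M$ is $\cH$-projective if and only if $V_{W_Q}(M[Q])$ avoids $\cV_Q$ for every $Q\in\cH$. The uniserial algebra $kQ$ plays the role that $S/t^n$ plays in \cite{BCS}, and $M\mapsto M[Q]$ is a counterpart of the functor $M\mapsto t^{n-1}M$ used there.

The hypothesis on $\cH$ is the best possible.

\begin{theorem}\label{thm:converse}
Suppose that $\cH$ contains no Sylow $p$-subgroup of $G$. Then $\Spc(\stmod_\cH kG)$ is noetherian if and only if every member of $\cH$ is cyclic.
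\end{theorem}

Beyond the cyclic case, the spectrum for one small group can contain the cohomological spectra of infinitely many others.

\begin{theorem}\label{thm:wild}
Let $G$ be an elementary abelian $p$-group and $H$ a proper subgroup of rank at least three. For every finite group $\Gamma$ generated by three elements, the homogeneous spectrum $\Spech H^*(\Gamma,k)$ is homeomorphic to a subspace of $\Spc(\stmod_HkG)$. In particular, the latter has infinite Krull dimension.
\end{theorem}

We do not compute the spectrum for non-cyclic families, and we do not know whether its dimension is finite when the subgroup $H$ in Theorem \ref{thm:wild} has rank two.

Theorem \ref{thm:main} is proved by reduction to the results of \cite{BG25}. The main step is the construction, in Section \ref{sec:B}, of an object $B$ such that tensoring with $B$ separates the Jordan blocks of size one from the others, compatibly with the action of $N_G(Q)$. Theorems \ref{thm:converse} and \ref{thm:wild} are proved in the last two sections.

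\section{Notation and preliminary calculations}

Complexes are graded homologically. We write $\langle X\rangle$ and $\Loc(X)$ for the thick and the localising tensor ideal generated by $X$. All of our essentially small tensor triangulated categories are rigid, so that $X\in\langle Y\rangle$ if and only if $\supp X\subseteq\supp Y$. We identify $\Spc\Db(kW)$ with $\Spech H^*(W,k)$ for a finite group $W$, where $\Db(kW)$ is the bounded derived category of finite dimensional modules.

Let $\cK(G)$ be the bounded homotopy category of $\fgmod kG$. For $U\in\fgmod kG$, let $C(U)$ be the Koszul complex of the trace map $\tau_U\colon U^*\otimes U\to k$. Its term in degree $i$ is $\Lambda^i(U^*\otimes U)$. The next lemma adapts an argument given for permutation modules in \cite[\S3]{BG25}.

\begin{lemma}\label{lem:koszul}
An object $Y$ of $\cK(G)$ lies in $\langle C(U)\rangle$ if and only if $U\otimes Y=0$.
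\end{lemma}

\begin{proof}
The map $U\otimes\tau_U$ has a section, given by coevaluation. Exterior multiplication by this section is a contracting homotopy for $U\otimes C(U)$. This proves one implication.

Conversely, let $z\colon D\to k$ be the fibre of $k\to C(U)$. Then $D$ lives in degrees at least $0$, and $D_0=U^*\otimes U$. If $U\otimes Y=0$, then $D\otimes Y\cong D'\otimes Y$, where $D'=D/D_0$ lives in degrees at least $1$. For large $n$ there are no non-zero maps $D'^{\otimes n}\otimes Y\to Y$, so $z^{\otimes n}\otimes Y=0$. Hence $Y$ is a summand of $\operatorname{cone}(z^{\otimes n})\otimes Y$, which lies in $\langle C(U)\rangle$.
\end{proof}

For the rest of this section, $Q$ is a normal cyclic $p$-subgroup of $G$ and $W=G/Q$. Every $kQ$-module, of any dimension, is a direct sum of Jordan blocks $J_i$. The blocks of size divisible by $p$ are exactly those induced from a proper subgroup. For a $kG$-module $X$, define a $kW$-module
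\[
X\Q=\operatorname{im}(X^Q\to X_Q).
\]
It is spanned by the images of the blocks of size one. The construction commutes with filtered colimits, and $(X\otimes T)\Q=X\Q\otimes T$ when $T$ is a $kW$-module.

\begin{lemma}\label{lem:retract}
The $kW$-module $X\Q\otimes Y\Q$ is a retract of $(X\otimes Y)\Q$, naturally in $X$ and $Y$.
\end{lemma}

\begin{proof}
If $x\in X^Q$ vanishes in $X_Q$ and $y\in Y^Q$, then $x\otimes y$ vanishes in $(X\otimes Y)_Q$. So the inclusion $X^Q\otimes Y^Q\to(X\otimes Y)^Q$ induces a map $X\Q\otimes Y\Q\to(X\otimes Y)\Q$.

The map $(X\otimes Y)_Q\to X_Q\otimes Y_Q$ provides a left inverse, once we know that it sends $(X\otimes Y)\Q$ into $X\Q\otimes Y\Q$. It suffices to check this for two Jordan blocks. An invariant in $J_i\otimes J_j$ is a homomorphism $J_i^*\to J_j$, and its image in $(J_i)_Q\otimes(J_j)_Q$ is the induced map from the socle of $J_i^*$ to the top of $J_j$. That map is zero unless $i=j=1$.
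\end{proof}

\begin{lemma}\label{lem:end}
If $M$ is finite dimensional, then $(M^*\otimes M)\Q\cong\prod_{p\nmid i}\End_k(M_i)$, compatibly with the identity elements and the action of $W$. In particular, this module has support variety $V_W(M[Q])$.
\end{lemma}

\begin{proof}
The natural map $\End_{kQ}(M)\to\prod_i\End_k(M_i)$ is equivariant and has nilpotent kernel. A choice of Jordan decomposition splits it, and shows that
\[
\tr(\phi)=\sum_i i\cdot\tr(\phi|M_i)\qquad\text{for }\phi\in\End_{kQ}(M).
\]
The $Q$-invariant functionals on $\End_k(M)$ are the maps $\tr(\psi\,-)$ with $\psi\in\End_{kQ}(M)$. Thus $\phi$ vanishes in the coinvariants if and only if $\tr(\psi\phi)=0$ for all such $\psi$. By the formula, this means that $\phi$ acts as zero on $M_i$ whenever $p\nmid i$.
\end{proof}

\section{Localisations and permutation modules}

Let $\cP(G)\subseteq\cK(G)$ be the full subcategory of complexes of $p$-permutation modules, and put $\fX(G)=\Spc\cP(G)$. Categories of complexes and their Verdier quotients carry their usual symmetric monoidal $\infty$-categorical enhancements. We write $\hP(G)\subseteq\hK(G)$ for the ind-completions. Thus $\hP(G)$ is a full localising subcategory of $\hK(G)$.

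For a $p$-subgroup $Q$, the Brauer construction $k[\Omega]\mapsto k[\Omega^Q]$ on permutation modules induces an exact tensor functor
\[
\Psi^Q\colon\cP(G)\longrightarrow\Db(kW_Q),
\]
which factors through restriction to $N_G(Q)$. For $\fp\in\Spech H^*(W_Q,k)$, let $x(Q,\fp)\in\fX(G)$ be the preimage of the corresponding prime.

\begin{theorem}[{\cite[\S\S7 and 9]{BG25}}]\label{thm:BG}
Every point of $\fX(G)$ is $x(Q,\fp)$ for a pair $(Q,\fp)$ that is unique up to conjugacy. The space $\fX(G)$ is noetherian, and $\hP(G)$ is stratified.
\end{theorem}

We spell out the last assertion. To each $x\in\fX(G)$, Balmer and Favi \cite{BF11} attach a non-zero object $g_x\in\hP(G)$, with $g_x\otimes g_x\cong g_x$ and $g_x\otimes g_y=0$ for $x\neq y$. For $X\in\hK(G)$ we set
\[
\Supp X=\{x\in\fX(G)\mid g_x\otimes X\neq0\}.
\]
This agrees with $\supp X$ for $X\in\cP(G)$. Stratification means that
\begin{equation}\label{eq:strat}
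\Loc(Y)=\Loc(g_x\mid x\in\Supp Y)\qquad\text{for }Y\in\hP(G).
\end{equation}
Since $\fX(G)$ is noetherian, it implies that every smashing tensor ideal of $\hP(G)$ is generated by objects of $\cP(G)$ \cite[Theorem 9.11]{BHS}. Taking $Y=k$ in \eqref{eq:strat} and tensoring gives
\begin{equation}\label{eq:ltg}
\Loc(X)=\Loc(g_x\otimes X\mid x\in\fX(G))\qquad\text{for }X\in\hK(G).
\end{equation}

For a family $\cH$, put
\[
U_\cH=\bigoplus_{H\in\cH}k[G/H],\qquad C_\cH=C(U_\cH),\qquad I_\cH=C_\cH\oplus U_\cH .
\]
Exterior powers of permutation modules are $p$-permutation modules, so these objects lie in $\cP(G)$. Let $\fX_\cH$ be the open complement of $\supp I_\cH$ in $\fX(G)$.

\begin{proposition}\label{prop:quotient}
There is a tensor equivalence $\stmod_\cH kG\simeq\cK(G)/\langle I_\cH\rangle$. The point $x(Q,\fp)$ lies in $\supp C_\cH$ if and only if $Q\notin\cH$. If $\cH$ consists of cyclic groups, then
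\[
\fX_\cH=\{x(Q,\fp)\mid Q\in\cH,\ \fp\in\cV_Q\}.
\]
\end{proposition}

\begin{proof}
The stable category of a Frobenius category is the quotient of its bounded homotopy category by the acyclic complexes and the complexes of projectives \cite{KV}. In our case the acyclic complexes are those annihilated by $U_\cH$, and they form $\langle C_\cH\rangle$ by Lemma \ref{lem:koszul}. The complexes of projectives generate $\langle U_\cH\rangle$.

If $Q\in\cH$, then $C_\cH$ is contractible over $Q$, so $\Psi^QC_\cH=0$. If $Q\notin\cH$, then the term of $\Psi^QC_\cH$ in degree one is zero, so $k$ is a summand. This gives the support of $C_\cH$.

Finally, let $\cH$ consist of cyclic groups and let $Q\in\cH$. The summands of $\Psi^QU_\cH$ corresponding to orbits are the permutation modules of $W_Q$ with stabilisers $H/Q$, where $Q\leq H\in\cH$. The support of such a module consists of the irrelevant ideal and, if $H\neq Q$, the point given by the subgroup of order $p$ in $H/Q$.
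\end{proof}

Now assume that $\cH$ consists of cyclic groups. Let $\cE$ be the exact category of all $kG$-modules with the $\cH$-split structure. Let $\cA$ be the category of finite dimensional $\cH$-projective modules, and $\Mod\cA$ the category of $k$-linear contravariant functors from $\cA$ to vector spaces. As $\cA$ has finitely many indecomposables, $\Mod\cA$ is the module category of a finite dimensional algebra. Following Auslander and Solberg \cite{AS}, we study a module $X$ through the functor
\[
h_X=\Hom_{kG}(-,X)|_\cA .
\]

\begin{lemma}\label{lem:functors}
The functor $h$ induces an equivalence $\Db(\cE)\simeq\Db(\Mod\cA)$. The category $\StMod_\cH kG$ is compactly generated, with compact objects $\stmod_\cH kG$.
\end{lemma}

\begin{proof}
Modules over the members of $\cH$ are sums of Jordan blocks. Hence every projective object of $\cE$ is a summand of a sum of objects of $\cA$, and a map $X\to Y$ is an admissible epimorphism if and only if $h_X\to h_Y$ is surjective. Thus $h$ identifies the projective objects of $\cE$ and of $\Mod\cA$. Since $h$ also preserves kernels, both derived categories are the homotopy category of right bounded complexes $Y$ of $\cH$-projective modules for which $h_Y$ has bounded homology.

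Composing with the quotient functor gives an exact functor
\[
\delta\colon\Db(\Mod\cA)\longrightarrow\StMod_\cH kG,\qquad \delta(h_X)\cong X.
\]
Explicitly, let $h_{A_1}\to h_{A_0}\to F\to0$ be a projective presentation, and let $K$ be the kernel of $A_1\to A_0$. Then $\delta F$ is the image of the complex $K\to A_1\to A_0$. So $\delta$ preserves direct sums of $\cA$-modules, and takes finite dimensional ones into $\stmod_\cH kG$.

Every $h_X$ has a finite filtration with semisimple subquotients. It follows that the finite dimensional modules generate $\StMod_\cH kG$. They are compact, and they form a thick subcategory by the Krull--Schmidt theorem.
\end{proof}

For a single subgroup, the second assertion is the result of \cite{GJ}. It shows that $\StMod_\cH kG$ is the ind-completion of $\stmod_\cH kG$, and hence the localisation of $\hK(G)$ that annihilates $I_\cH$. The local objects are those $X$ with $I_\cH\otimes X=0$. By \eqref{eq:strat}, we may therefore identify
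\begin{equation}\label{eq:local}
\StMod_\cH kG=\{X\in\hK(G)\mid\Supp X\subseteq\fX_\cH\}.
\end{equation}
The localisation functor is given by tensoring with an object of $\hP(G)$. The advantage of \eqref{eq:local} is that a question about one point $x$ can be studied using any family of cyclic groups with $x\in\fX_\cH$.

\section{The tensor ideal $\langle B\rangle$}\label{sec:B}

In this section $Q$ is a normal cyclic $p$-subgroup of $G$, and $W=G/Q$. We take $\cH$ to be the family of subgroups of $Q$, and write $\cS=\StMod_QkG$. Put
\[
C=C\Bigl(\bigoplus_{R<Q}k[G/R]\Bigr),
\]
the sum being over the proper subgroups of $Q$. When $Q$ is trivial, $C=k$.

For a $kG$-module $X$, define an $\cA$-module by
\[
b_X(A)=\bigl((A^*\otimes X)\Q\bigr)^W .
\]
There is a natural map $h_X\to b_X$, and it is surjective. Indeed, it suffices to check this when $A$ is induced from $Q$. In that case the surjection $(A^*\otimes X)^Q\to(A^*\otimes X)\Q$ is induced from the trivial subgroup of $W$, so it remains surjective on $W$-invariants. We set
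\[
B=\delta(b_k)\in\stmod_QkG .
\]
Taking $Q$-fixed points gives an exact functor $\cS\to\StMod kW$, and $\Hom_\cS(k,X)=\widehat H^0(W,X^Q)$.

\begin{lemma}\label{lem:B}
For every $kG$-module $X$ we have $B\otimes X\cong\delta(b_X)$ in $\cS$, and $(B\otimes X)^Q\cong X\Q$ in $\StMod kW$.
\end{lemma}

\begin{proof}
Choose a three term complex $Y$ of finite dimensional modules with a quasi-isomorphism $h_Y\to b_k$, so that $Y$ represents $B$. If $X$ is finite dimensional, evaluation at $A\otimes X^*\in\cA$ gives a quasi-isomorphism
\[
h_{Y\otimes X}(A)=h_Y(A\otimes X^*)\longrightarrow b_k(A\otimes X^*)=b_X(A),
\]
natural in $A$ and $X$. Both sides commute with filtered colimits in $X$, so we obtain a quasi-isomorphism $h_{Y\otimes X}\to b_X$ for all $X$. This proves the first assertion. For the second, evaluate at $A=k[G/Q]$, which gives a quasi-isomorphism $(Y\otimes X)^Q\to X\Q$ of complexes of $kW$-modules.
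\end{proof}

The next result uses the essential property of cyclic groups: an indecomposable module with full vertex has dimension prime to $p$.

\begin{proposition}\label{prop:BC}
We have $\langle B\rangle=\langle C\rangle$ in $\stmod_QkG$.
\end{proposition}

\begin{proof}
If $Q$ is trivial then $B\cong k=C$. Otherwise, let $R$ be the subgroup of index $p$ in $Q$. A module induced from $R$ to $G$ has no trivial summand over $Q$, so $b_k$ vanishes on it. By adjunction, the complex $Y$ in the previous proof is contractible over $R$. Lemma \ref{lem:koszul} gives $B\in\langle C\rangle$.

Conversely, the homology of $h_C$ has finite length and vanishes on $R$-projective modules. Each of its composition factors is therefore the simple top $S_A$ of $h_A$, for some indecomposable $A\in\cA$ that is not $R$-projective. It suffices to prove that $\delta S_A\in\langle B\rangle$.

As $A$ is $Q$-projective but not $R$-projective, its restriction to $Q$ has a block of size prime to $p$. By Lemma \ref{lem:end}, the identity of $A$ has non-zero image in $b_A(A)$. So the kernel of $h_A\to b_A$ is a proper subfunctor, and $h_A\to S_A$ factors through $b_A$.

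Choose a complex $Z=(K\to A_1\to A)$ of finite dimensional modules such that $h_Z$ resolves $S_A$. Since $h_{A_1}\to b_{A_1}$ is surjective, the quasi-isomorphism $h_Z\to S_A$ factors as
\[
h_Z\longrightarrow b_Z\longrightarrow S_A ,
\]
where $b_Z$ is formed termwise. Thus $\delta S_A$ is a retract of $\delta(b_Z)$. By Lemma \ref{lem:B}, the latter is built from $B\otimes K$, $B\otimes A_1$ and $B\otimes A$.
\end{proof}

We can now replace arbitrary modules by modules inflated from $W$.

\begin{theorem}\label{thm:inflate}
The following hold in $\cS$.
\begin{enumerate}
\item If $C\otimes X\neq0$, there is a $kW$-module $T$ with $0\neq C\otimes T\in\Loc(X)$.
\item If $M$ is finite dimensional and $T=(M^*\otimes M)\Q$, then $\langle C\otimes M\rangle=\langle C\otimes T\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:BC} we may replace $C$ by $B$ throughout. For any module $X$, Lemma \ref{lem:retract} shows that $b_{X\Q}$ is a retract of $b_X$. Hence, by Lemma \ref{lem:B},
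\begin{equation}\label{eq:summand}
B\otimes X\Q\ \text{ is a retract of }\ B\otimes X .
\end{equation}

(1) Since the finite dimensional modules generate $\cS$, there is such a module $M$ with $\Hom_\cS(k,B\otimes X\otimes M)\neq0$. Put $T=(X\otimes M)\Q$. Lemma \ref{lem:B} identifies this Hom group with $\widehat H^0(W,T)$, so $T$ is not projective. The same lemma gives $(B\otimes T)^Q\cong T$, so $B\otimes T\neq0$. By \eqref{eq:summand}, $B\otimes T\in\Loc(X)$.

(2) Applying \eqref{eq:summand} to $M^*\otimes M$ gives $B\otimes T\in\langle B\otimes M\rangle$. Conversely, composition with endomorphisms of $M$ induces a natural map
\[
T\otimes(A^*\otimes M)\Q\longrightarrow(A^*\otimes M)\Q ,
\]
under which the class of the identity acts as the identity. Taking $W$-invariants exhibits $b_M$ as a retract of $b_{T\otimes M}$. So $B\otimes M\in\langle B\otimes T\rangle$.
\end{proof}

\section{The classification of tensor ideals}

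We now drop the assumption that $Q$ is normal. We use the theorem of \cite{BG23} that every finite dimensional module over a finite group has a finite resolution by $p$-permutation modules.

\begin{proposition}\label{prop:point}
Let $Q$ be a cyclic $p$-subgroup of $G$, let $\fp\in\Proj H^*(W_Q,k)$, and put $x=x(Q,\fp)$.
\begin{enumerate}
\item If $X\in\hK(G)$ and $x\in\Supp X$, then $g_x\in\Loc(X)$.
\item If $M\in\fgmod kG$, then $x\in\Supp M$ if and only if $\fp\in V_{W_Q}(M[Q])$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $Q$ is normal, and use the notation of Section \ref{sec:B}. By Proposition \ref{prop:quotient} and \eqref{eq:local}, we have $g_x\in\cS$ and $x\in\supp C$. In particular $g_x\in\Loc(C)$.

For (1), replace $X$ by $g_x\otimes X$. Then $X\in\cS$ and $C\otimes X\neq0$. Theorem \ref{thm:inflate} provides a $kW$-module $T$ with $0\neq C\otimes T\in\Loc(X)$. The category $\StMod kW$ is generated by $p$-permutation modules, and inflation $\StMod kW\to\cS$ is exact and preserves coproducts. So, under \eqref{eq:local}, the object $C\otimes T$ lies in $\hP(G)$. Its support is non-empty and contained in $\Supp X=\{x\}$. By \eqref{eq:strat},
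\[
g_x\in\Loc(C\otimes T)\subseteq\Loc(X).
\]

For (2), put $T=(M^*\otimes M)\Q$. Theorem \ref{thm:inflate} shows that $x\in\Supp M$ if and only if $x\in\Supp T$. Let $Y$ be a finite resolution of $T$ by $p$-permutation $kW$-modules. Its inflation is isomorphic to $T$ in $\cS$, and $\Psi^QY=Y\cong T$ in $\Db(kW)$. Hence $x\in\Supp T$ if and only if $\fp\in V_W(T)$. Now apply Lemma \ref{lem:end}.

In general, put $N=N_G(Q)$, and let $x'\in\fX(N)$ be the point defined by the same pair $(Q,\fp)$. It maps to $x$ under the map of spectra induced by restriction. So $g_{x'}\otimes\Res g_y$ is non-zero exactly when $y=x$. For any $X\in\hK(G)$ there is a projection formula
\[
(\Ind_N^Gg_{x'})\otimes X\cong\Ind_N^G(g_{x'}\otimes\Res X),
\]
and induction detects zero objects. It follows that $\Ind_N^Gg_{x'}\in\hP(G)$ has support $\{x\}$, so it generates $\Loc(g_x)$. Using the formula again, $x\in\Supp X$ if and only if $x'\in\Supp(\Res X)$. This reduces (2) to the normal case.

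If $x\in\Supp X$, the normal case gives $g_{x'}\in\Loc(\Res X)$. Inducing yields $\Ind_N^Gg_{x'}\in\Loc(X)$, which proves (1).
\end{proof}

\begin{lemma}\label{lem:smashing}
Let $\cH$ be a family of cyclic groups. Every smashing tensor ideal $\cL$ of $\hK(G)$ containing $I_\cH$ is generated by objects of $\cP(G)$.
\end{lemma}

\begin{proof}
Let $e\to k\to f$ be the idempotent triangle of $\cL$, so that $\cL=\Loc(e)$ and $e\otimes f=0$; see \cite{BF11}. Put $S=\Supp e$. For $x\in S$ we have $g_x\in\cL$. This follows from Proposition \ref{prop:point} if $x\in\fX_\cH$, and from $I_\cH\in\cL$ otherwise. By \eqref{eq:ltg}, $\cL=\Loc(g_x\mid x\in S)$. Moreover $\Supp f$ is disjoint from $S$.

Let $\rho\colon\hK(G)\to\hP(G)$ be right adjoint to the inclusion. It satisfies $\rho(k)=k$ and the projection formula $\rho(X)\otimes g_x\cong\rho(X\otimes g_x)$, so it does not enlarge supports. In the triangle $\rho e\to k\to\rho f$, the outer terms therefore have supports $S$ and its complement. Hence $\rho e\otimes\rho f=0$, and $\rho e$ generates a smashing tensor ideal of $\hP(G)$.

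By \eqref{eq:strat}, that ideal is generated by the $g_x$ with $x\in S$. As recalled after Theorem \ref{thm:BG}, it is also generated by objects of $\cP(G)$. The same objects then generate $\cL$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the identification \eqref{eq:local}. By \eqref{eq:ltg} and Proposition \ref{prop:point}, every $X\in\StMod_\cH kG$ satisfies
\[
\Loc(X)=\Loc(g_x\mid x\in\Supp X).
\]
The $g_x$ with $x\in\fX_\cH$ are non-zero and pairwise orthogonal for the tensor product. So $\Supp$ gives a bijection between the localising tensor ideals and the subsets of $\fX_\cH$. The assertion about smashing ideals follows from Lemma \ref{lem:smashing}.

Let $M$ be finite dimensional. The ideal $\Loc(M\oplus I_\cH)$ is compactly generated, hence smashing, hence generated by objects of $\cP(G)$. By compactness,
\[
\langle M\oplus I_\cH\rangle=\langle Y\rangle\qquad\text{for some }Y\in\cP(G).
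\]
In particular $\Supp M\cap\fX_\cH$ is closed. Every closed subset of the noetherian space $\fX_\cH$ arises in this way, since it is the support of an object of $\cP(G)$. For compact objects, inclusion of the localising ideals they generate is equivalent to inclusion of the thick ideals. Thus $\Supp$ identifies the lattice of finitely generated thick tensor ideals of $\stmod_\cH kG$ with the lattice of closed subsets of $\fX_\cH$.

It follows that the natural map $\Spc(\stmod_\cH kG)\to\fX_\cH$ is a homeomorphism, and that it carries $\supp M$ to $\Supp M\cap\fX_\cH$. Part (1) now follows from Theorem \ref{thm:BG} and Proposition \ref{prop:quotient}, and part (2) from Proposition \ref{prop:point}. The classification of thick tensor ideals is then that of \cite{Bal05}.
\end{proof}

\section{Families containing a non-cyclic group}

In this section we prove the remaining implication in Theorem \ref{thm:converse}. Assume that $\cH$ contains a non-cyclic group but no Sylow $p$-subgroup. Choose a non-cyclic maximal member $Q$ of $\cH$, and a $p$-subgroup $P$ containing $Q$ with index $p$. Then $P\notin\cH$.

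The $p$-group $P$ stabilises a complete flag in the Frattini quotient of $Q$. So there is a normal subgroup $K$ of $P$ with $\bar Q=Q/K\cong C_p\times C_p$, together with a non-zero $P$-invariant homomorphism $\chi\colon\bar Q\to\mathbb F_p$. Put $Z=\ker\chi$, and let $\zeta\in H^2(\bar Q,k)$ be the Bockstein of $\chi$. The Evens norm of $\zeta$ is a class $\xi\in H^{2p}(P/K,k)$ that restricts to $\zeta^p$.

For $n\geq1$, let $M_n$ be a cone of $\xi^{3^n}$ in $\stmod k[P/K]$. Let $L_n$ be the non-projective part of its restriction to $\bar Q$. It is a cone of $\zeta^{a_n}$, where $a_n=3^np$. We regard $M_n$ and $L_n$ as modules for $P$ and $Q$ respectively.

For finite dimensional modules, write $L\preceq L'$ if $L$ is a summand of $L'\otimes X$ for some finite dimensional $X$. Equivalently, $L\otimes\tau_{L'}$ is a split epimorphism. The second description shows that inflation preserves and reflects this relation.

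\begin{lemma}\label{lem:Ln}
The $kQ$-module $L_n$ is indecomposable and is not projective relative to a proper subgroup. If $m<n$, then $L_n\not\preceq L_m$.
\end{lemma}

\begin{proof}
The support variety of $L_n$ over $\bar Q$ is the point given by $Z$. Each non-zero summand of $L_n$ therefore has dimension divisible by $p$ and non-projective restriction to $Z$. Up to free summands, the restriction of $L_n$ to $Z$ is $J_1\oplus J_{p-1}$. If $L_n$ decomposed, one summand would have dimension congruent to $1$ modulo $p$, which is impossible.

We claim that $\zeta^c$ does not annihilate $L_n$ in $\stmod k\bar Q$ when $c<a_n$. Otherwise $\zeta^c=\zeta^{a_n}\theta$ for some Tate cohomology class $\theta$. Let $\eta$ be the Bockstein of a homomorphism independent of $\chi$. For large $r$ we would obtain an equation $\eta^r\zeta^c=\zeta^{a_n}(\eta^r\theta)$ in ordinary cohomology. This is impossible in the polynomial ring obtained by factoring out nilpotents.

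On the other hand, $\zeta^{2a_m}$ annihilates every summand of $L_m\otimes X$. Since $2a_m<a_n$, we get $L_n\not\preceq L_m$.

Suppose finally that $L_n$ is projective relative to $R<Q$. Since $K$ acts trivially, Higman's criterion forces $K\leq R$, and the support variety forces $R/K=Z$. But $\zeta$ restricts to zero on $Z$, so it would annihilate $L_n$, contrary to the claim.
\end{proof}

Colour a pair $m<n$ by an element $g\in N_G(Q)$ with $L_n\preceq{}^gL_m$ if there is one, and leave it blank otherwise. By Ramsey's theorem, some infinite set of indices has all of its pairs treated alike. They cannot all have colour $g$, since iterating as many times as the order of $g$ would contradict Lemma \ref{lem:Ln}. After passing to a subsequence, we may therefore assume that
\begin{equation}\label{eq:ramsey}
L_n\not\preceq{}^gL_m\qquad\text{for all }m<n\text{ and }g\in N_G(Q).
\end{equation}

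\begin{proof}[Proof of Theorem \ref{thm:converse}]
One implication is in Theorem \ref{thm:main}. For the other, put
\[
U_n=\bigoplus_{R<Q}k[G/R]\oplus\bigoplus_{m\leq n}\Ind_Q^GL_m,\qquad C_n=C(U_n).
\]
Lemma \ref{lem:koszul} gives $C_{n+1}\in\langle C_n\rangle$. We show that $C_n\notin\langle C_{n+1}\oplus I_\cH\rangle$ in $\cK(G)$. The supports of the $C_n$ then form a strictly descending chain of closed subsets of $\Spc(\stmod_\cH kG)$.

Put $M=M_{n+1}$ and $L=L_{n+1}$. Over $Q$, the module $M$ is the sum of $L$ and modules induced from $K$. So $M\preceq U_{n+1}$ over $Q$, and $C_{n+1}\otimes M$ is contractible over $Q$. In contrast, the Mackey formula, Lemma \ref{lem:Ln} and \eqref{eq:ramsey} show that $L\not\preceq U_n$ over $Q$.

Consider the exact functor
\[
\Theta\colon\cK(G)\longrightarrow\stmod k[P/Q],\qquad\Theta(Y)=(Y\otimes C_n\otimes M^*\otimes M)^Q .
\]
The objects $Y$ with $\Theta(Y\otimes Y')=0$ for all $Y'$ form a thick tensor ideal $\mathcal I$. It contains $C_{n+1}$ and $C_\cH$, because the relevant complexes are contractible over $Q$.

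It also contains $U_\cH$. Indeed, over $P$ this is a sum of modules $k[P/R]$ with $R\neq P$. For $R=Q$, the fixed points in question form a bounded complex of free $k[P/Q]$-modules. For $R\neq Q$, the restriction of $k[P/R]$ to $Q$ is a sum of modules induced from proper subgroups, so it annihilates $C_n$ over $Q$.

It remains to prove that $\Theta(C_n)\neq0$. This object is represented by the complex
\[
D=(C_n\otimes C_n\otimes M^*\otimes M)^Q,
\]
which lives in degrees at least $0$ and has $D_0=\End_{kQ}(M)$. The summand $L$ occurs in $M$ with multiplicity one, so it defines an algebra homomorphism $\epsilon\colon D_0\to k$. This is $P$-invariant, since $P$ fixes the isomorphism class of $L$.

A boundary in $D_0$ is an endomorphism factoring through $U_n^*\otimes U_n\otimes M$. As $L\not\preceq U_n$, it lies in the kernel of $\epsilon$. So the identity of $M$ and the map $\epsilon$ exhibit $k$ as a retract of $D$. Hence $\Theta(C_n)\neq0$, and $C_n\notin\mathcal I$.
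\end{proof}

\section{An example: elementary abelian groups}

Let $G$ be elementary abelian of rank $r$, and let $H$ be a proper subgroup. If $H$ has order $p$, then Theorem \ref{thm:main} describes the points of $\Spc(\stmod_HkG)$ as those of a blow-up. The point of $\mathbb P^{r-1}$ given by $H$ is removed, and $\mathbb P^{r-2}=\Proj H^*(G/H,k)$ is inserted. If $H$ has rank two or more, the spectrum is not noetherian.

We now assume that $H$ has rank at least three and prove Theorem \ref{thm:wild}. The source of the group $\Gamma$ is a configuration of four lines in a plane, whose incidence graph has a free fundamental group of rank three.

Choose a subgroup $E\leq H$ of rank three, a subgroup $D\leq G$ of order $p$ with $D\cap H=1$, and a projection $G\to E$ that kills $D$. Choose homomorphisms $\chi_1,\dots,\chi_4\colon E\to\mathbb F_p$ of which any three are linearly independent. Put $E_i=\ker\chi_i$ and $E_{ij}=E_i\cap E_j$. These subgroups give four lines $\ell_i$ in $\mathbb P^2=\Proj H^*(E,k)$, meeting in six distinct points $z_{ij}$.

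Let $\Delta$ be the complete graph on $\{1,2,3,4\}$. Its edges form two spanning trees
\[
\Delta_1=\{12,23,34\}\qquad\text{and}\qquad\Delta_2=\{13,14,24\}.
\]
Let $\gamma_2,\gamma_3,\gamma_4$ generate $\Gamma$, and put $\gamma_1=1$. Assign to the edge from $i$ to $j$ the element $1$ if it lies in $\Delta_1$, and $\gamma_j^{-1}\gamma_i$ if it lies in $\Delta_2$. This defines a connected Galois covering $\widetilde\Delta\to\Delta$ with group $\Gamma$.

Let $\cL(\widetilde\Delta)$ be the following category. An object consists of an object of $\stmod kE_i$ for each vertex over $i$, together with an isomorphism in $\stmod kE_{ij}$ between the two restrictions for each edge over $ij$. Morphisms are compatible families of morphisms. Define $\cL(\Delta)$ in the same way. Restriction gives a tensor functor $\fgmod kE\to\cL(\Delta)$, and an object of $\cL(\Delta)$ pulls back to a $\Gamma$-equivariant object of $\cL(\widetilde\Delta)$.

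The category $\cL(\widetilde\Delta)$ is rigid symmetric monoidal and idempotent complete, with finite dimensional Hom spaces. Its unit has endomorphism ring $k$, because $\widetilde\Delta$ is connected. Nilpotent endomorphisms have trace zero, since traces can be computed at one vertex. By \cite[\S2]{EO}, the quotient $\cC$ of $\cL(\widetilde\Delta)$ by its negligible morphisms is a semisimple tensor category.

Put $\Gamma'=\Gamma\times D$, with $D$ acting trivially on $\cC$. The category $\cC^{\Gamma'}$ of equivariant objects is a rigid abelian tensor category. As $D$ acts on each $kG$-module by $kE$-automorphisms, we obtain an additive tensor functor $\fgmod kG\to\cC^{\Gamma'}$, and hence an exact tensor functor
\[
F\colon\cK(G)\longrightarrow\Db(\cC^{\Gamma'}).
\]

\begin{lemma}\label{lem:equivariant}
The inclusion $\Db(k\Gamma')\to\Db(\cC^{\Gamma'})$ induces a homeomorphism of spectra.
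\end{lemma}

\begin{proof}
Taking the isotypic component of the unit of $\cC$ exhibits $\Db(k\Gamma')$ as a direct factor of $\Db(\cC^{\Gamma'})$. The projection commutes with tensoring by objects of $\Db(k\Gamma')$. So distinct thick tensor ideals of $\Db(k\Gamma')$ generate distinct ideals of $\Db(\cC^{\Gamma'})$.

For $Y\in\Db(\cC^{\Gamma'})$, let $Y_0$ be the component of $Y^*\otimes Y$ in $\Db(k\Gamma')$. It is a summand of $Y^*\otimes Y$ through which the coevaluation factors. Hence $Y$ is a retract of $Y\otimes Y_0$, and $\langle Y\rangle=\langle Y_0\rangle$. The lattices of thick tensor ideals therefore agree.
\end{proof}

The next lemma shows that the image of $F$ is large. We regard $kE$-modules as $kG$-modules by inflation.

\begin{lemma}\label{lem:glue}
For each $T\in\fgmod k\Gamma$ there is a finite dimensional $kE$-module $M_T$ with $\langle F(M_T)\rangle=\langle T\rangle$.
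\end{lemma}

\begin{proof}
Let $\zeta\in H^8(E,k)$ be the product of the Bocksteins of the $\chi_i$. Let $\kappa'$ and $\kappa$ be cones in $\stmod kE$ of $\zeta\colon\Omega^8k\to k$ and $\zeta^2\colon\Omega^{16}k\to k$. The support of $\kappa$ is $\ell_1\cup\dots\cup\ell_4$.

We first show that $k\to\kappa$ splits in $\cL(\Delta)$. There is a map $c\colon\kappa\to\kappa'$ under $k$ that induces $\zeta\colon\Omega^{15}k\to\Omega^7k$ on the third terms of the triangles. Since $\zeta$ vanishes on $E_i$, the map $k\to\kappa'$ has a retraction $r_i$ over $E_i$. Over $E_{ij}$, the difference $r_i-r_j$ factors through $\Omega^7k$. So $(r_i-r_j)c$ factors through $\zeta$, and is zero. The maps $r_ic$ thus form a retraction in $\cL(\Delta)$. In particular, the unit is a summand of $F(\kappa)$.

Next we twist $\kappa$. Cover $\mathbb P^2$ by the open sets
\[
O_1=\mathbb P^2\setminus\{z_{ij}\mid ij\in\Delta_2\}\qquad\text{and}\qquad O_2=\mathbb P^2\setminus\{z_{ij}\mid ij\in\Delta_1\},
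\]
and consider the corresponding idempotent completed localisations of $\stmod kE$. Over $O_1\cap O_2$ the four lines are disjoint. By \cite[Theorem 2.11]{Bal07}, $\kappa$ decomposes there as $\bigoplus_i\kappa_i$, with $\kappa_i$ supported on $\ell_i$. Regard $T$ as a vector space, and let $\alpha$ be the automorphism of $\kappa\otimes T$ over $O_1\cap O_2$ that acts as $1\otimes\gamma_i$ on $\kappa_i\otimes T$.

Objects and morphisms can be glued over a cover by two open sets \cite{BF07}. So there is an object $M_T\in\stmod kE$ with isomorphisms $\mu_a\colon M_T\to\kappa\otimes T$ over $O_a$, for $a=1,2$, such that $\mu_2=\alpha\mu_1$ on the overlap.

Restrict to $E_i$. The $\kappa_j$ with $j\neq i$ become zero, so $\alpha$ becomes $1\otimes\gamma_i$. Hence $\mu_1$ and $\gamma_i^{-1}\mu_2$ glue to an isomorphism
\[
\nu_i\colon M_T\longrightarrow\kappa\otimes T\qquad\text{in }\stmod kE_i .
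\]
If $ij\in\Delta_a$, then $z_{ij}\in O_a$, so restriction to $E_{ij}$ factors through the localisation at $O_a$. Over $E_{ij}$, the composite $\nu_j\nu_i^{-1}$ is therefore the identity when $ij\in\Delta_1$, and is $\gamma_j^{-1}\gamma_i$ when $ij\in\Delta_2$.

This says that, in $\cL(\Delta)$, the object $M_T$ is the tensor product of $\kappa$ with the local system associated to $\widetilde\Delta$ and $T$. Pulling back gives $F(M_T)\cong F(\kappa)\otimes T$. Since the unit is a summand of $F(\kappa)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
Modulo nilpotents, $H^*(\Gamma',k)$ is obtained from $H^*(\Gamma,k)$ by adjoining a polynomial generator $u$ coming from $D$. Sending $\fp$ to $\fp[u]$ and using Lemma \ref{lem:equivariant}, we obtain a continuous map
\[
\sigma\colon\Spech H^*(\Gamma,k)\longrightarrow\Spech H^*(\Gamma',k)\xrightarrow{\ \Spc F\ }\Spc\cK(G).
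\]

The functor $F$ annihilates complexes that are contractible over $H$. It sends $k[G/H]$ to a sum of copies of $kD$, whose support is defined by $u=0$ and so contains none of the primes $\fp[u]$. By Proposition \ref{prop:quotient}, $\sigma$ takes values in the subspace $\Spc(\stmod_HkG)$.

Every closed subset of $\Spech H^*(\Gamma,k)$ is the support of a finite dimensional module $T$. By Lemma \ref{lem:glue}, that subset equals $\sigma^{-1}(\supp M_T)$. Since the source of $\sigma$ is a $T_0$ space, $\sigma$ is a homeomorphism onto its image.

Finally, the symmetric groups are generated by two elements and have unbounded $p$-rank. By Quillen's theorem \cite{Qui}, the dimension of $\Spech H^*(\Gamma,k)$ is the $p$-rank of $\Gamma$. So $\Spc(\stmod_HkG)$ has infinite Krull dimension.
\end{proof}

\end{document}
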